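\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Tb}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}

\begin{document}

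\title[Rigidity and modular symbols]{Rigidity of $\SL_3(\Z)$ and Residual Distribution of Modular Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\GL_3$-analogue of the Mazur--Rubin conjecture on residual equidistribution of modular symbols, both on average and for almost every individual denominator. The result holds for every non-Eisenstein Hecke eigensymbol, including torsion classes and symmetric squares of elliptic curves. These symbols are cocycles of degree two, so they define neither a finite cover nor a twisted transfer operator. We show instead that any bias in their distribution produces a finite-dimensional projective representation of the arithmetic group. Superrigidity and the congruence subgroup property rule this out.
\end{abstract}

\subjclass[2020]{11F67, 11F75, 22E40, 37A20}
\keywords{Modular symbols, Mazur--Rubin conjecture, Residual equidistribution, Higher rank lattices, Central extensions, Cocycle rigidity}

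\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}

Modular symbols are the integers from which special $L$-values are assembled, and they are expected to behave randomly. Let $E$ be an elliptic curve over $\Q$ and $p$ a good ordinary prime with $E[p]$ irreducible. Mazur and Rubin conjectured that the symbols of $E$ at the reduced fractions $a/M$ become equidistributed modulo $p$ as $M\to\infty$ (see \cite[\S1.3]{LS}, and \cite{MR} for the arithmetic background).

Lee--Sun \cite{LS} proved this on average over the denominators, using the transfer operator of a skewed Gauss map. Constantinescu--Nordentoft \cite{CN}, building on Petridis--Risager \cite{PR}, gave an automorphic proof which extends to the first cohomology of real hyperbolic manifolds. For individual denominators, Kim--Lee \cite{KL} recently established the Gaussian law, and He--Yan \cite{HY} showed that every admissible residue occurs when the denominator is a high power of a fixed prime.

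All these results concern groups of rank one. There a symbol modulo $p$ gives a homomorphism on the arithmetic group, which one can use to twist an operator or an Eisenstein series. In higher rank a modular symbol is a cocycle of higher degree, and we know of no earlier result on the residual distribution of cuspidal ones.

In this paper we treat the symbols of Ash--Rudolph \cite{AR} for $\GL_3$. For $\GL_n$ over $\Q$ these symbols have degree $n-1$, while cuspidal cohomology begins in degree $\lfloor n^2/4\rfloor$. Hence $n=3$ is the only case besides $n=2$ in which they detect cusp forms.

\subsection{Modular symbols for $\GL_3$}

Let $V=\Z^3\setminus\{0\}$, let $e_1,e_2,e_3$ be the standard basis, and let $\Gamma$ be a subgroup of finite index in $\SL_3(\Z)$. We write $e(t)=\exp(2\pi it)$.

\begin{defn}
Let $A$ be an abelian group. An \emph{$A$-valued modular symbol} for $\Gamma$ is a $\Gamma$-invariant alternating function $\phi:V^3\to A$ which depends only on the lines spanned by its arguments, vanishes on linearly dependent triples, and satisfies
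\begin{equation}\label{cocycle}
\phi(v,x,y)=\phi(o,x,y)+\phi(o,v,x)-\phi(o,v,y)\qquad(o,v,x,y\in V).
\end{equation}
We denote the group of these symbols by $\MS(\Gamma,A)$.
\end{defn}

Fix $o\in V$. The formula
$$c_\phi(\gamma,\delta):=\phi(o,\gamma o,\gamma\delta o)$$
defines a $2$-cocycle on $\Gamma$, whose class $[\phi]\in H^2(\Gamma,A)$ does not depend on $o$. The next notion replaces the coboundary condition of Lee--Sun.

\begin{defn}
A symbol $\phi\in\MS(\Gamma,\R/\Z)$ is a \emph{virtual coboundary} if $[\phi]$ restricts to zero on some subgroup of finite index in $\Gamma$.
\end{defn}

The virtual coboundaries form a subgroup of $\MS(\Gamma,\R/\Z)$.

When we speak of denominators, we assume that $\Gamma$ contains the stabiliser $U\simeq\Z^2$ of the pair $(e_1,e_2)$ in $\SL_3(\Z)$. An example is the group $\Gamma_1(N)$ of matrices with last row congruent to $(0,0,1)$ modulo $N$. Then
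$$\m_\phi\Big(\frac an,\frac bn\Big):=\phi(e_1,e_2,ae_1+be_2+ne_3)$$
is a function on $(\Q/\Z)^2$. We set
$$\Sigma_M:=\{r\in(\Q/\Z)^2\mid r\text{ has exact order }M\},\qquad \Omega_M:=\bigcup_{n\le M}\Sigma_n .$$
For a finite set $S$, we write $\Pb[\,\cdot\,|S]$ and $\E[\,\cdot\,|S]$ for probability and mean under the uniform measure.

\subsection{Main results}

\subsubsection{Bilinear sums}
A \emph{weight} is a function $\kappa:V^2\to\C$ with $|\kappa|\le1$ such that, for each $\gamma\in\Gamma$,
$$\sum_{|x|,|y|\le R}|\kappa(\gamma x,\gamma y)-\kappa(x,y)|=o(R^6)\qquad(R\to\infty).$$
The constant function $1$ is a weight. Our basic estimate is the following.

\begin{thmL}\label{thmA}
Suppose that $\phi\in\MS(\Gamma,\R/\Z)$ is not a virtual coboundary, and let $\kappa$ be a weight. Then, as $R\to\infty$,
$$\sum_{|x|,|y|\le R}\alpha(x)\beta(y)\kappa(x,y)\,e(\phi(v,x,y))=o(R^6),$$
uniformly in $v\in V$ and in all functions $\alpha,\beta:V\to\C$ with $|\alpha|,|\beta|\le1$.
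\end{thmL}

\subsubsection{Residual equidistribution}
Since the coefficients in Theorem \ref{thmA} are arbitrary, we are able to separate the denominators.

\begin{thmL}\label{thmB}
Let $A$ be a compact metrisable abelian group and $\phi\in\MS(\Gamma,A)$. Suppose that $\chi\circ\phi$ is not a virtual coboundary for any non-zero continuous character $\chi:A\to\R/\Z$. Then:
\begin{enumerate}
\item There is a set $\mathcal M$ of positive integers, of natural density one, such that the points $(r,\m_\phi(r))$ with $r\in\Sigma_M$ become equidistributed in $(\R/\Z)^2\times A$ as $M\to\infty$ in $\mathcal M$.
\item The same holds for $r\in\Omega_M$ as $M\to\infty$ through all integers.
\end{enumerate}
\end{thmL}

\subsection{Applications of main results}

\subsubsection{Conjecture of Mazur--Rubin for $\GL_3$}
Let $\Tb$ be the polynomial ring over $\Z$ in the Hecke operators $T_{\ell,1},T_{\ell,2},T_{\ell,3}$ for the primes $\ell\nmid N$. It acts on $\MS(\Gamma_1(N),A)$. A maximal ideal $\mathbf m\subset\Tb$ with finite residue field of characteristic $p$ is \emph{non-Eisenstein} if there is a continuous irreducible representation $\rho:\mathrm{Gal}(\overline\Q/\Q)\to\GL_3(\overline{\mathbb F}_p)$ such that, for almost all $\ell$,
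$$\det(1-\rho(\mathrm{Frob}_\ell)X)\equiv1-T_{\ell,1}X+\ell T_{\ell,2}X^2-\ell^3T_{\ell,3}X^3\pmod{\mathbf m}.$$

\begin{thmL}\label{thmC}
Let $A=\Tb/I$ be a finite local ring whose maximal ideal comes from a non-Eisenstein ideal $\mathbf m$. Let $\phi\in\MS(\Gamma_1(N),A)$ be non-zero modulo $\mathbf m$ and satisfy $T\phi=(T\bmod I)\,\phi$ for all $T\in\Tb$. Then there is a set $\mathcal M$ of density one such that, for every $g\in A$ and every non-empty open rectangle $J\subseteq(\R/\Z)^2$,
$$\lim_{\substack{M\to\infty\\ M\in\mathcal M}}\Pb[\,\m_\phi=g\mid\Sigma_M\cap J\,]
=\lim_{M\to\infty}\Pb[\,\m_\phi=g\mid\Omega_M\cap J\,]=\frac1{|A|}.$$
\end{thmL}

There is no restriction on $p$ or $N$, and $\phi$ need not lift to characteristic zero.

\subsubsection{Symmetric squares}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication. Its symmetric square has an eigensymbol $\phi_E$ whose values generate $\Z$ (see \S\ref{sec:sym}).

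\begin{thmL}\label{thmD}
Let $p$ be an odd prime for which the Galois representation on $E[p]$ is surjective, and let $k\ge1$. There is a set $\mathcal M$ of density one such that, for every integer $g$,
$$\lim_{\substack{M\to\infty\\ M\in\mathcal M}}\Pb[\,\m_{\phi_E}\equiv g\ (\mathrm{mod}\ p^k)\mid\Sigma_M\,]=\frac1{p^k}.$$
The same limit holds on $\Omega_M$ with no restriction on $M$.
\end{thmL}

Mazur asked whether the size and the residue of a modular symbol are correlated. Lee--Sun \cite{LS} showed that for $\GL_2$ they are asymptotically uncorrelated. We obtain the same answer for $\GL_3$ in Theorem \ref{correl}.

\begin{rem}
Let $\Gamma=\Gamma_1(N)$. On the plane spanned by $e_1$ and $e_2$, the function $(x,y)\mapsto\phi(x,y,e_1+Me_3)$ is a classical modular symbol of weight two and level $M$, and its Manin symbols are the numbers $\m_\phi(r)$, $r\in\Sigma_M$. For cuspidal $\phi$, its pairings with elliptic cusp forms are the Rankin--Selberg periods for $\GL_3\times\GL_2$ studied in Kazhdan--Mazur--Schmidt \cite{KMS}.
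\end{rem}

\begin{rem}
The proof uses compactness and gives no rate of convergence. We are also unable to remove the exceptional set of denominators. The conjecture for \emph{every} denominator thus remains open, for $\GL_2$ as well as for $\GL_3$.
\end{rem}

\subsection{Dynamics of the linear action}

Let us describe the proof of Theorem \ref{thmA}. By (\ref{cocycle}), the matrix $e(\phi(o,x,y))$ commutes with a projective action of $\Gamma$ on functions on $V$, with multiplier $e(-c_\phi)$. Suppose that this matrix has a large singular value on large balls. After rescaling, we obtain a Hilbert bundle over $\R^3$ with a projective action of $\Gamma$, and a non-zero equivariant Hilbert--Schmidt operator between almost any two fibres.

Two vectors in $\R^3$ have a non-compact stabiliser in $\SL_3(\R)$. The Mautner phenomenon therefore reduces the operators to a unitary connection on a bundle of finite rank, with scalar holonomy around coplanar triples. Three independent vectors have trivial stabiliser, so ergodicity says nothing about them. However, the average holonomy is continuous and takes the same value on all bases, and bases can degenerate to a coplanar triple. It follows that the connection is flat. Its flat sections form a finite-dimensional projective representation of $\Gamma$, which must have finite image.

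Several ingredients are adapted from earlier work. The passage to the limit follows the ultraproduct approach to graph limits of Elek--Szegedy \cite{ES}. Lemma \ref{mautner} is a form of ergodicity with coefficients, as in Burger--Monod \cite{BM} and Bader--Furman \cite{BF}. Untwisting a cocycle by means of an intertwiner in two variables is an idea of Popa. Popa--Vaes \cite{PV} applied it to lattices acting on $\R^n$ for $n\ge5$, where the action on quadruples of vectors is ergodic; the degeneration to coplanar triples is our substitute for that ergodicity. The Cauchy--Schwarz argument in \S\ref{sec:denom} is of the kind introduced by Gowers \cite{Go}. Finally, our hypothesis is related to the failure of residual finiteness for central extensions of arithmetic groups, a phenomenon found by Deligne \cite{De} and studied further by Hill \cite{Hi}.

\subsubsection*{Structure of paper}
In \S\ref{sec:action}, we collect elementary facts on the action of $\Gamma$ on vectors. In \S\ref{sec:denom} and \S\ref{sec:eigen}, we deduce the arithmetic results from Theorem \ref{thmA}. The limit operator is constructed in \S\ref{sec:limit} and analysed in \S\ref{sec:rigid}. The proof of Theorem \ref{thmA} is completed in \S\ref{sec:final}.

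\section{$\Gamma$-action on integral vectors}\label{sec:action}

\subsection{Projective action}

For $\phi\in\MS(\Gamma,\R/\Z)$, $\gamma\in\Gamma$ and $x\in V$, set
$$b(\gamma,x):=e(\phi(o,\gamma^{-1}o,x)).$$

\begin{lem}\label{identities}
For $\gamma,\delta\in\Gamma$ and $x,y\in V$, we have
\begin{align*}
e(\phi(o,\gamma x,\gamma y))&=b(\gamma,x)\,e(\phi(o,x,y))\,\overline{b(\gamma,y)},\\
b(\gamma,\delta x)\,b(\delta,x)&=e(-c_\phi(\gamma,\delta))\,b(\gamma\delta,x).
\end{align*}
\end{lem}

\begin{proof}
The first identity is (\ref{cocycle}) with $v=\gamma^{-1}o$. For the second, put $o_1=\delta^{-1}o$ and $o_2=\delta^{-1}\gamma^{-1}o$. Then $b(\gamma,\delta x)=e(\phi(o_1,o_2,x))$, and (\ref{cocycle}) gives
$$\phi(o_1,o_2,x)+\phi(o,o_1,x)=\phi(o,o_2,x)+\phi(o,o_1,o_2).$$
The last term equals $\phi(\gamma\delta o,\gamma o,o)=-c_\phi(\gamma,\delta)$.
\end{proof}

\subsection{Numerators}

Assume $U\subseteq\Gamma$, and let $\mathcal P\subset V^2$ be the $\Gamma$-orbit of $(e_1,e_2)$. Let $(x,y)\in\mathcal P$ and let $v\in\R^3$ with $n=\det(x,y,v)\ne0$. Complete $(x,y)$ to a matrix $(x,y,z)\in\SL_3(\Z)$, write $v=ax+by+nz$, and set
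$$r(x,y;v):=\Big(\frac an,\frac bn\Big)\in(\R/\Z)^2 .$$
This does not depend on $z$, and it is $\Gamma$-invariant as a function of $(x,y,v)$. For $n\ge1$, it identifies the $\Gamma$-orbits of triples in $\mathcal P\times\Z^3$ of determinant $n$ with the points of $(n^{-1}\Z/\Z)^2$. On these triples,
\begin{equation}\label{symbol:orbit}
\phi(x,y,v)=\m_\phi(r(x,y;v)).
\end{equation}

The point $r(x,y;v)$ depends very little on $v$. For $m\in\Z^2$, let
$$\kappa_m(x,y):=e(m\cdot r(x,y;x\times y))\ \text{ on }\mathcal P,\qquad \kappa_m:=0\ \text{ outside }\mathcal P.$$

\begin{lem}\label{weight}
\begin{enumerate}
\item Let $(x,y)\in\mathcal P$ with $|x|,|y|\le R$, and let $v\ne0$ satisfy $|\det(x,y,v)|\ge\delta R^2|v|$ with $\delta>0$. Then
$$e(m\cdot r(x,y;v))=\kappa_m(x,y)+O_m(\delta^{-2}R^{-3}).$$
\item The function $\kappa_m$ is a weight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w=x\times y$. The hypothesis gives $|w|\ge\delta R^2$. We can write
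$$\frac{v}{\det(x,y,v)}-\frac{w}{\det(x,y,w)}=sx+ty,$$
and then $r(x,y;v)-r(x,y;w)=(s,t)$. The left side has length at most $2\delta^{-1}R^{-2}$. Taking cross products with $y$ and with $x$, we get $|s|,|t|\le2\delta^{-2}R^{-3}$.

(2) Let $\gamma\in\Gamma$, $(x,y)\in\mathcal P$ and $v=\gamma^{-1}(\gamma x\times\gamma y)$. Then $\kappa_m(\gamma x,\gamma y)=e(m\cdot r(x,y;v))$ and
$$\det(x,y,v)=|\gamma x\times\gamma y|^2\gg_\gamma|x\times y|\,|v|.$$
By (1), the difference $\kappa_m(\gamma x,\gamma y)-\kappa_m(x,y)$ is $O_{m,\gamma}(\delta^{-2}R^{-3})$ whenever $|x|,|y|\le R$ and $|x\times y|\ge\delta R^2$. The proportion of the remaining pairs tends to $0$ as first $R\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Representatives of orbits}

Let $\mathcal D=\{g\in M_3(\R)\mid0<\det g<1\}$. By a \emph{box} we mean a subset $B=B_1\times B_2\times B_3$ of $\mathcal D$, where the $i$-th column ranges over a closed cube $B_i\subset\R^3$ with non-empty interior and sides parallel to the axes. For $R,X>0$, we put
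$$Y:=X/R^2,\qquad B(R,X):=(RB_1\times RB_2\times YB_3)\cap M_3(\Z).$$

\begin{lem}\label{unfold}
Let $\eta>0$. There are finitely many disjoint boxes $B$ and a number $R_0$ with the following property. For $R\ge R_0$ and $X$ large in terms of $R$, the matrices in $\bigcup_BB(R,X)$ are pairwise $\Gamma$-inequivalent, and they represent all but at most $\eta X^3$ of the $\Gamma$-orbits of integral matrices with determinant in $[1,X]$.
\end{lem}

\begin{proof}
Let $\nu=[\SL_3(\Z):\Gamma]\,\zeta(2)\zeta(3)/3$. By Hermite normal form, the total number of these orbits is
$$[\SL_3(\Z):\Gamma]\sum_{d_1d_2d_3\le X}d_2d_3^2\sim\nu X^3.$$
By Minkowski's volume formula (see Siegel \cite{Si}), the Lebesgue volume of $\Gamma\backslash\mathcal D$ is also $\nu$. Choose an open subset of $\mathcal D$ of volume $\nu$ which injects into $\Gamma\backslash\mathcal D$, and in it finitely many disjoint boxes of total volume greater than $\nu-\eta/2$. Scaling the columns commutes with $\Gamma$, so the matrices in the sets $B(R,X)$ are inequivalent. Their determinants lie in $[1,X]$. Finally, $|B(R,X)|\sim\vol(B)X^3$ as $R,Y\to\infty$.
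\end{proof}

\section{Modular symbols with a fixed denominator}\label{sec:denom}

In this section we assume Theorem \ref{thmA}, whose proof is postponed to \S\ref{sec:final}. The following proposition yields both the equidistribution and the absence of correlation. For the latter, we allow the symbol to vary.

\begin{prop}\label{main:sum}
Let $\phi_X\in\MS(\Gamma,\R/\Z)$, $X=1,2,\dots$, converge pointwise to a symbol $\phi$ which is not a virtual coboundary. Then for every $m\in\Z^2$,
$$\sum_{n\le X}\Big|\sum_{r\in\Sigma_n}e(\m_{\phi_X}(r)+m\cdot r)\Big|=o(X^3).$$
\end{prop}

\begin{proof}
We first work with the complete sums
$$S_X(n):=\sum_{r\in(n^{-1}\Z/\Z)^2}e(\m_{\phi_X}(r)+m\cdot r).$$

\emph{(I) Reduction to boxes.} Let $\epsilon_X:\Z\to\C$ be functions bounded by $1$, where $X$ runs over an infinite set of integers. For a box $B$, put
$$\Lambda(B,R,X):=\E\big[\kappa_m(x,y)\,e(\phi_X(x,y,v))\,\epsilon_X(\det(x,y,v))\ \big|\ (x,y,v)\in B(R,X)\big].$$
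By (\ref{symbol:orbit}), Lemma \ref{weight}(1) and Lemma \ref{unfold}, for $R$ large and then $X$ large we have
$$\frac1{X^3}\Big|\sum_{n\le X}\epsilon_X(n)S_X(n)\Big|\le\eta+2\sum_B\vol(B)\big(|\Lambda(B,R,X)|+O_{B,m}(R^{-3})\big).$$
Hence $\sum_{n\le X}\epsilon_X(n)S_X(n)=o(X^3)$, provided that every box satisfies
\begin{equation}\label{goal}
\lim_{R\to\infty}\limsup_{X\to\infty}|\Lambda(B,R,X)|=0.
\end{equation}

Put $k_X(x,y)=\kappa_m(x,y)e(\phi_X(o,x,y))$ and $\alpha_v(x)=e(\phi_X(o,v,x))$. By (\ref{cocycle}),
\begin{equation}\label{split}
\Lambda(B,R,X)=\E_v\,\E_{x,y}\ \alpha_v(x)\overline{\alpha_v(y)}\,k_X(x,y)\,\epsilon_X(\det(x,y,v)).
\end{equation}
Here and below, $x,x'$ run over the integral points of $RB_1$, $y,y'$ over those of $RB_2$, and $v$ over those of $YB_3$. For each $v$, we remove $\alpha_v$ by applying the Cauchy--Schwarz inequality in $x$ and in $y$. Since $k_X$ does not depend on $v$, H\"older's inequality then gives
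\begin{equation}\label{box}
|\Lambda(B,R,X)|^4\le\E_{x,x',y,y'}\,|W_X(x,x',y,y')|,
\end{equation}
where, with $L_{xy}(v):=\det(x,y,v)$,
$$W_X(x,x',y,y'):=\E_v\ \epsilon_X(L_{xy}(v))\,\overline{\epsilon_X(L_{xy'}(v))}\ \overline{\epsilon_X(L_{x'y}(v))}\,\epsilon_X(L_{x'y'}(v)).$$
We will use the fact that a fixed non-zero polynomial vanishes on a proportion $O_B(1/R)$ of the quadruples $(x,x',y,y')$.

\emph{(II) Linear phases.} We claim that
\begin{equation}\label{uniform}
\sup_{\theta\in\R}\Big|\sum_{n\le X}e(\theta n)S_X(n)\Big|=o(X^3).
\end{equation}
It suffices to show that every sequence $\epsilon_X(n)=e(\theta_Xn)$ has a subsequence for which (\ref{goal}) holds for all boxes. Write $\|t\|$ for the distance from $t$ to $\Z$.

Suppose first that $X\|h\theta_X\|\to\infty$ for every integer $h\ge1$. We have
$$W_X=\E_v\,e(\theta_X\,w\cdot v),\qquad w=(x-x')\times(y-y').$$
For fixed $R$ and $w\neq0$, summing a geometric series shows that $W_X\to0$. By (\ref{box}), $\limsup_X|\Lambda(B,R,X)|^4\ll_B1/R$, which gives (\ref{goal}).

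Otherwise, along a subsequence we have $\theta_X\equiv a/h+\beta_X/X$ modulo $1$, with $a,h$ fixed and $|\beta_X|\le C$. Then
$$\epsilon_X(\det(x,y,v))=e\Big(\frac ah\det(x,y,v)\Big)\,e\Big(\beta_X\det\Big(\frac xR,\frac yR,\frac vY\Big)\Big).$$
Fix $v$. We split $x$ into residue classes modulo $h$ in the first factor, and expand the second factor in its Taylor series. This expresses the product as $\sum_i\lambda_i\alpha_i(x)\beta_i(y)$ with $|\alpha_i|,|\beta_i|\le1$ and $\sum_i|\lambda_i|\ll_{B,h,C}1$. For fixed $R$, there are only finitely many pairs $(x,y)$ in (\ref{split}), and on them $k_X$ converges to $\kappa_m(x,y)e(\phi(o,x,y))$. Thus (\ref{goal}) follows from Theorem \ref{thmA} and Lemma \ref{weight}(2). This proves (\ref{uniform}).

\emph{(III) The second moment.} Now take $\epsilon_X(n)=\overline{S_X(n)}/X^2$ for $1\le n\le X$, and $\epsilon_X(n)=0$ otherwise. Let $C_X(h)=\sum_n\epsilon_X(n+h)\overline{\epsilon_X(n)}$. Then $|C_X(h)|\le X$. By (\ref{uniform}) and Parseval's identity,
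\begin{equation}\label{energy}
\sum_h|C_X(h)|^2=\int_0^1\Big|\sum_n\epsilon_X(n)e(\theta n)\Big|^4d\theta=o(X^3).
\end{equation}
Fix $R$ and a quadruple such that
$$d_1:=\det(x',y,x)\ne0\quad\text{and}\quad\det(x',y,y')\ne0,$$
and put $d_2:=\det(x',y',x)$. We show that $W_X\to0$. The implied constants may now depend on $B$ and $R$, so that $Y\asymp X$.

Let $0<\delta<1$ and $T=\lfloor\delta Y\rfloor$. Replacing $v$ by $v+tx$ with $1\le t\le T$ changes $W_X$ by $O(\delta)$, and it does not change $L_{xy}(v)$ or $L_{xy'}(v)$. The linear forms $L_{x'y}$ and $L_{x'y'}$ are independent, so they take a given pair of values $(n_1,n_2)$ at $O(Y)$ points $v$. Averaging over $t$ and using the Cauchy--Schwarz inequality, we obtain
\begin{align*}
|W_X|^2&\ll\delta^2+\frac1{Y^2}\sum_{n_1,n_2\in\Z}\Big|\frac1T\sum_{t\le T}\overline{\epsilon_X(n_1+td_1)}\,\epsilon_X(n_2+td_2)\Big|^2\\
&=\delta^2+\frac1{Y^2T^2}\sum_{t,t'\le T}\overline{C_X((t-t')d_1)}\,C_X((t-t')d_2)\\
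&\le\delta^2+\frac X{Y^2}\Big(\frac1T\sum_h|C_X(h)|^2\Big)^{1/2}.
\end{align*}
By (\ref{energy}), the last term is $o(1)$. As $\delta$ is arbitrary, $W_X\to0$. The excluded quadruples have proportion $O_B(1/R)$, so (\ref{box}) gives (\ref{goal}). Therefore $\sum_{n\le X}|S_X(n)|^2=o(X^5)$, and hence $\sum_{n\le X}|S_X(n)|=o(X^3)$.

Finally, the sum over $\Sigma_n$ equals $\sum_{d\mid n}\mu(d)S_X(n/d)$. For every $D\ge1$, the quantity in the proposition is thus at most
$$D\sum_{n\le X}|S_X(n)|+\sum_{d>D}(X/d)^3\le o(X^3)+X^3/D^2.$$
Letting $D\to\infty$ finishes the proof.
\end{proof}

\subsection{Residual equidistribution: Proof of Theorem \ref{thmB}}

For a continuous character $\chi$ of $A$ and $m\in\Z^2$, not both zero, let
$$Z_n(\chi,m):=\sum_{r\in\Sigma_n}e(\chi(\m_\phi(r))+m\cdot r).$$
We have $\sum_{n\le X}|Z_n(\chi,m)|=o(X^3)$. For $\chi\ne0$ this is Proposition \ref{main:sum}. For $\chi=0$, M\"obius inversion shows that $|Z_n(0,m)|\le\sum_{d\mid(m_1,m_2)}d^2$. Since $|\Sigma_n|\ge n^2/\zeta(2)$, Weyl's criterion gives the statement (2).

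Enumerate the pairs as $(\chi_i,m_i)$, $i\ge1$, and put
$$\Delta(n):=\sum_i2^{-i}\,\frac{|Z_n(\chi_i,m_i)|}{|\Sigma_n|}\le1.$$
The bounds above imply $\sum_{n\le X}\Delta(n)=o(X)$. Hence $\Delta(n)\to0$ along a set of density one, and Weyl's criterion gives the statement (1). \qed

\subsection{Correlation between size and residue}

The next result holds for every normalisation of the size.

\begin{thm}\label{correl}
Let $\phi\in\MS(\Gamma,\Z)$ and $Q>1$. Suppose that $\phi/p$ modulo $1$ is not a virtual coboundary for any prime $p\mid Q$. Let $a_M$, $b_M$ be real numbers with $b_M\to\infty$, and let $f$ be a continuous function on $\R$ vanishing at infinity. Then for every integer $g$,
$$\E\Big[f\Big(\frac{\m_\phi-a_M}{b_M}\Big)\Big(\mathbf 1_{\m_\phi\equiv g\,(\mathrm{mod}\,Q)}-\frac1Q\Big)\ \Big|\ \Omega_M\Big]\longrightarrow0 .$$
\end{thm}

\begin{proof}
By uniform approximation we may assume that $f$ is a Schwartz function. By Fourier inversion on $\R\times\Z/Q\Z$ and dominated convergence, it is enough to show that
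$$\E\Big[e\Big(\Big(\frac tQ+\frac\xi{b_M}\Big)\m_\phi\Big)\ \Big|\ \Omega_M\Big]\longrightarrow0$$
for fixed $\xi\in\R$ and $t\not\equiv0$ modulo $Q$. The symbols $(t/Q+\xi/b_M)\phi$ converge pointwise to $t\phi/Q$. Some multiple of $t\phi/Q$ equals $\phi/p$ for a prime $p\mid Q$, so $t\phi/Q$ is not a virtual coboundary. Proposition \ref{main:sum} applies.
\end{proof}

\section{Distribution of Hecke eigensymbols}\label{sec:eigen}

In this section we verify the hypothesis of Theorem \ref{thmB} for non-Eisenstein symbols.

\subsection{Symbols and boundary cohomology}

Let $\mathcal T$ be the Tits building of $\GL_3(\Q)$, that is, the incidence graph of lines and planes in $\Q^3$, and let $\St=H_1(\mathcal T,\Z)$. Join the lines spanned by two independent vectors through the plane which they span. A basis $x,y,z$ then determines a hexagon $[x,y,z]\in\St$. By Lee--Szczarba \cite[\S3]{LSz} (see also \cite{AR}), evaluation on hexagons is an isomorphism
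$$\mathrm{Hom}_\Gamma(\St,A)\simeq\MS(\Gamma,A).$$

Suppose that $\Gamma$ is neat, and let $X_\Gamma$ be the Borel--Serre compactification of its locally symmetric space. The universal cover of $X_\Gamma$ is contractible, and its boundary is homotopy equivalent to $\mathcal T$ \cite{BS}. Hence $H^2(X_\Gamma,\partial X_\Gamma;A)=\mathrm{Hom}_\Gamma(\St,A)$, and the cohomology sequence of the pair gives an exact sequence
\begin{equation}\label{exact}
H^1(\partial X_\Gamma,A)\longrightarrow\MS(\Gamma,A)\longrightarrow H^2(\Gamma,A).
\end{equation}
The second map is composition with the extension
$$0\to\St\to C_1(\mathcal T)\to C_0(\mathcal T)\to\Z\to0.$$
The lines, paths and hexagons above form an equivariant chain map from the simplex on $V$ to this extension. So the second map is $\phi\mapsto[\phi]$, up to sign.

For an integer $L$, let $X_L$ be the compactified adelic locally symmetric space of $\GL_3$ with principal level $L$, which we take to be neat. It is a disjoint union of copies of $X_{\Gamma(L)}$. The direct sum of the sequences (\ref{exact}) over these copies is equivariant for the Hecke operators at the primes $\ell\nmid L$. We need the following known result.

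\begin{thm}[Newton--Thorne {\cite[Theorem 4.2]{NT}}, see also {\cite[Theorem 2.4.2]{ACC}}]\label{boundary}
Let $p\mid L$, and let $\mathbf m$ be a non-Eisenstein maximal ideal of residue characteristic $p$ in the Hecke algebra away from $L$. Then $H^*(\partial X_L,\mathbb F_p)_{\mathbf m}=0$.
\end{thm}

By d\'evissage and passage to the direct limit, the same holds with coefficients in $\Q_p/\Z_p$.

\subsection{Residual distribution: Proof of Theorem \ref{thmC}}

We regard $\Q_p/\Z_p$ as a subgroup of $\R/\Z$.

\begin{prop}\label{non:cob}
Let $\psi\in\MS(\Gamma_1(N),\Q_p/\Z_p)$ be non-zero and killed by a power of a non-Eisenstein ideal $\mathbf m$. Then $\psi$ is not a virtual coboundary.
\end{prop}

\begin{proof}
Suppose that it is. By the congruence subgroup property \cite{BMS}, the class $[\psi]$ vanishes in $H^2(\Gamma(L),\R/\Z)$ for some neat level $L$ divisible by $Np$. The divisible group $\Q_p/\Z_p$ is a direct summand of $\R/\Z$, so $[\psi]$ already vanishes in $H^2(\Gamma(L),\Q_p/\Z_p)$.

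Replace $\mathbf m$ by its intersection with the Hecke algebra away from $L$, which is again non-Eisenstein. Let $\widetilde\psi\in H^2(X_L,\partial X_L;\Q_p/\Z_p)$ be the pull-back of $\psi$. It is killed by a power of $\mathbf m$. The components of $X_L$ are represented by matrices $\mathrm{diag}(d,1,1)$ with $d\in\widehat\Z^\times$, and these lie in the adelic group of level $\Gamma_1(N)$. Hence $\widetilde\psi$ is given on each component by the symbol $\psi$ itself, regarded as a symbol for $\Gamma(L)$.

By (\ref{exact}), $\widetilde\psi$ lies in the image of $H^1(\partial X_L,\Q_p/\Z_p)$. By Theorem \ref{boundary}, it is killed by a Hecke operator outside $\mathbf m$. Since it is also killed by a power of $\mathbf m$, it is zero. This contradicts $\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $T\in\Tb$, each value of $T\phi$ is an integral combination of values of $\phi$. So the subgroup of $A$ generated by the values of $\phi$ is an ideal. It contains a unit, and hence equals $A$. For each character $\chi\ne0$ of $A$, the symbol $\chi\circ\phi$ is therefore non-zero. It has values in $\Q_p/\Z_p$ and is killed by $I$, which contains a power of $\mathbf m$. The theorem now follows from Proposition \ref{non:cob} and Theorem \ref{thmB}.
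\end{proof}

\subsection{Symmetric squares: Proof of Theorem \ref{thmD}}\label{sec:sym}

Let $a_\ell$ be the Hecke eigenvalues of the newform attached to $E$. Its Gelbart--Jacquet lift \cite{GJ} is a cuspidal representation of $\GL_3$, say of conductor $N$, which is cohomological for trivial coefficients. It contributes to the compactly supported cohomology of $\Gamma_1(N)$ in degree two (see Clozel \cite[\S3.5]{Cl}). Thus $\MS(\Gamma_1(N),\C)$ contains an eigenvector with
$$T_{\ell,1}=T_{\ell,2}=a_\ell^2-\ell,\qquad T_{\ell,3}=1.$$
These eigenvalues are integers, and $\St$ is finitely generated over $\Gamma_1(N)$ \cite{AR}. So we may choose the eigenvector $\phi_E$ with values generating $\Z$.

The Galois representation attached to $\phi_E$ modulo $p$ is $\mathrm{Sym}^2E[p]$. It is absolutely irreducible, because $p$ is odd and the image of Galois is $\GL_2(\mathbb F_p)$. We apply Theorem \ref{thmC} with $A=\Z/p^k\Z$. \qed

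\begin{rem}
By Proposition \ref{non:cob}, the symbol $\phi_E$ satisfies the hypothesis of Theorem \ref{correl} whenever all prime divisors of $Q$ are as in Theorem \ref{thmD}.
\end{rem}

\section{Limit operators}\label{sec:limit}

The rest of the paper is devoted to Theorem \ref{thmA}. Let $G=\SL_3(\R)$. The group $G$ acts transitively on non-zero vectors and on independent pairs of vectors in $\R^3$. By Moore's theorem \cite[\S2.2]{Zi}, $\Gamma$ acts ergodically on $\R^3$ for Lebesgue measure. Identities between measurable functions are understood to hold almost everywhere.

Let $c$ be a $2$-cocycle on $\Gamma$ with values in the unit circle, and let $\Ec$ be a separable Hilbert space. A \emph{$c$-cocycle} on $\Ec$ is a measurable map $u:\Gamma\times\R^3\to\mathrm U(\Ec)$ with
$$u(\gamma,\delta x)\,u(\delta,x)=c(\gamma,\delta)\,u(\gamma\delta,x).$$
An \emph{invariant kernel} for $u$ is a bounded measurable map $K$ from $\R^3\times\R^3$ to the space $\HS(\Ec)$ of Hilbert--Schmidt operators such that
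\begin{equation}\label{kernel}
K(\gamma x,\gamma y)=u(\gamma,x)\,K(x,y)\,u(\gamma,y)^{-1}\qquad(\gamma\in\Gamma).
\end{equation}

\begin{prop}\label{limit}
Let $\phi\in\MS(\Gamma,\R/\Z)$ and $c=e(-c_\phi)$. Suppose that the estimate of Theorem \ref{thmA} fails for $\phi$ and some weight $\kappa$. Then there is a $c$-cocycle with a non-zero invariant kernel.
\end{prop}

\begin{proof}
Put $k(x,y)=\kappa(x,y)e(\phi(o,x,y))$. By (\ref{cocycle}), the dependence on $v$ can be absorbed into the coefficients. So there are $\delta>0$, a sequence $R_j\to\infty$, and functions $\alpha_j,\beta_j$ bounded by $1$ and supported in $|x|\le R_j$, such that
\begin{equation}\label{large}
\Big|\sum_{x,y}\overline{\alpha_j(x)}\,k(x,y)\,\beta_j(y)\Big|\ge\delta R_j^6.
\end{equation}

\emph{The Hilbert space.} Let $\mathcal S$ be the space of uniformly bounded sequences $F=(F_j)$ of functions on $V$ such that $F_j$ is supported in $|x|\le C_FR_j$ for some constant $C_F$. Taking limits along a fixed non-principal ultrafilter, we define
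\begin{align*}
\langle F,F'\rangle&:=\lim R_j^{-3}\sum_xF_j(x)\overline{F_j'(x)},\\
\Kc(F,F')&:=\lim R_j^{-6}\sum_{x,y}\overline{F_j'(x)}\,k(x,y)\,F_j(y).
\end{align*}
A function $f\in C_c(\R^3)$ and an element $\gamma\in\Gamma$ act on $\mathcal S$ by
$$(fF)_j(x)=f(x/R_j)F_j(x),\qquad(\pi(\gamma)F)_j(\gamma x)=b(\gamma,x)F_j(x).$$
The maps $\pi(\gamma)$ are isometric. By Lemma \ref{identities} and the definition of a weight,
\begin{equation}\label{relations}
\begin{gathered}
\pi(\gamma)\pi(\gamma')=c(\gamma,\gamma')\pi(\gamma\gamma'),\qquad\pi(\gamma)f\pi(\gamma)^{-1}=f\circ\gamma^{-1},\\
\Kc(\pi(\gamma)F,\pi(\gamma)F')=\Kc(F,F').
\end{gathered}
\end{equation}
Let $\mathcal S_0$ be the span of all the sequences $f\pi(\gamma)\alpha$ and $f\pi(\gamma)\beta$. It contains $\alpha$ and $\beta$, and it is stable under both actions. Its Hausdorff completion $\Hc$ is a separable Hilbert space.

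\emph{The cocycle.} The space $\Hc$ is a non-degenerate representation of $C_0(\R^3)$. For $F\in\mathcal S_0$, Riemann sums give
$$|\langle fF,F\rangle|\le\|f\|_{L^1}\sup_j\|F_j\|_\infty^2,$$
so its spectral measure is absolutely continuous. By spectral multiplicity theory, $\Hc$ is a direct integral over $\R^3$ with respect to Lebesgue measure. By (\ref{relations}), the dimension of the fibre is $\Gamma$-invariant, and hence constant. We may thus identify $\Hc$ with $L^2(\R^3,\Ec)$, where $f$ acts by multiplication.

The composition of $\pi(\gamma)$ with the substitution $x\mapsto\gamma x$ is unitary and commutes with all multiplications. It is therefore decomposable, that is,
$$(\pi(\gamma)F)(\gamma x)=u(\gamma,x)F(x)$$
with $u(\gamma,x)$ unitary. By (\ref{relations}), $u$ is a $c$-cocycle.

\emph{The kernel.} Let $f,g\in C_c(\R^3)$ be real-valued, and let $(F^a)$ be a finite orthonormal family in $\mathcal S_0$. The functions $F^a_j(x)\overline{F^{a'}_j(y)}$ are orthonormal in the limit, for the counting measure on $V^2$ multiplied by $R_j^{-6}$. Bessel's inequality, applied to $f(x/R_j)k(x,y)g(y/R_j)$, gives
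\begin{equation}\label{bessel}
\sum_{a,a'}|\Kc(gF^{a'},fF^a)|^2\le\|f\|_{L^2}^2\|g\|_{L^2}^2.
\end{equation}
So the form $(F,F')\mapsto\Kc(gF,fF')$ is represented by a Hilbert--Schmidt operator $K_{f,g}$ on $\Hc$, which has an integral kernel in $L^2(\R^3\times\R^3,\HS(\Ec))$.

Since $K_{ff',gg'}=f'K_{f,g}\,g'$, there is one locally square-integrable function $K$ such that $K_{f,g}$ has kernel $f(x)K(x,y)g(y)$ for all $f$ and $g$. By (\ref{bessel}) and the Lebesgue differentiation theorem, $\|K(x,y)\|_{\HS}\le1$. The last relation in (\ref{relations}) gives (\ref{kernel}). Finally, $|\Kc(\beta,\alpha)|\ge\delta$ by (\ref{large}), so $K\ne0$.
\end{proof}

\section{Rigidity of invariant kernels}\label{sec:rigid}

The goal of this section is the following statement.

\begin{prop}\label{rigidity}
Suppose that some $c$-cocycle has a non-zero invariant kernel. Then there are an integer $d\ge1$ and a map $\rho:\Gamma\to\mathrm U(d)$ such that
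$$\rho(\gamma)\rho(\delta)=c(\gamma,\delta)\rho(\gamma\delta)\qquad(\gamma,\delta\in\Gamma).$$
\end{prop}

We shall often use one observation. For \emph{every} independent pair $x,y\in\R^3$, the map $g\mapsto(gx,gy)$ is a submersion from $G$ onto a conull subset of $\R^3\times\R^3$. Hence an identity holds at almost all pairs if and only if it holds at $(gx,gy)$ for almost all $g\in G$.

\subsection{The Mautner phenomenon}

\begin{lem}\label{mautner}
Let $u$ and $u'$ be $c$-cocycles on $\Ec$. Let $B:\R^3\times\R^3\to\HS(\Ec)$ be bounded and measurable, with
$$B(\gamma x,\gamma y)=u(\gamma,x)\,B(x,y)\,u'(\gamma,x)^{-1}\qquad(\gamma\in\Gamma).$$
Then $B(x,y)$ is a function of $x$ alone.
\end{lem}

\begin{proof}
Let $H\simeq\SL_2(\R)\ltimes\R^2$ be the stabiliser of $e_1$ in $G$. Consider the separable Hilbert space of measurable maps $\Phi:G\to\HS(\Ec)$ such that
$$\Phi(\gamma g)=u(\gamma,ge_1)\,\Phi(g)\,u'(\gamma,ge_1)^{-1},\qquad\int_{\Gamma\backslash G}\|\Phi(g)\|_{\HS}^2\,dg<\infty.$$
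Right translation is a unitary representation of $H$ on this space. It is weakly measurable, and hence continuous.

The vector $\Phi(g)=B(ge_1,ge_2)$ is fixed by the elementary subgroups $I+\R E_{13}$ and $I+\R E_{23}$. The second is a unipotent subgroup of the copy of $\SL_2(\R)$ in $H$ which acts on $\R e_2+\R e_3$. In a unitary representation of $\SL_2(\R)$, a vector fixed by a unipotent one-parameter subgroup is fixed by the whole group \cite[\S2.4]{Zi}. This $\SL_2(\R)$ and $I+\R E_{13}$ generate $H$. So $\Phi$ is $H$-invariant, that is, a function of $ge_1$.
\end{proof}

\subsection{Reduction to unitary kernels}

Call $u$ \emph{irreducible} if every bounded measurable field of operators $P(x)$ with $P(\gamma x)=u(\gamma,x)P(x)u(\gamma,x)^{-1}$ is a constant scalar.

\begin{lem}\label{reduce}
Under the hypothesis of Proposition \ref{rigidity}, there is an irreducible $c$-cocycle on some $\C^d$, $d\ge1$, with an invariant kernel $K$ such that $K(x,y)$ is unitary and $K(y,x)=K(x,y)^{-1}$.
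\end{lem}

\begin{proof}
Let $K_0\ne0$ be an invariant kernel for a $c$-cocycle $u$ on $\Ec$. By Lemma \ref{mautner}, $K_0(x,y)K_0(x,y)^*=P(x)$ depends only on $x$. This is an equivariant field of positive compact operators. By ergodicity, its largest eigenvalue is a constant $\lambda>0$, of constant finite multiplicity.

Among the non-zero equivariant measurable fields of projections onto subspaces of this eigenspace, choose one, $p(x)$, of smallest rank $d$. The restriction of $u$ to the spaces $p(x)\Ec$ is irreducible. Indeed, an equivariant self-adjoint field on these spaces has constant eigenvalues by ergodicity, and it has only one by the minimality of $d$.

Put $B(x,y)=\lambda^{-1/2}p(x)K_0(x,y)$. Then $B(x,y)B(x,y)^*=p(x)$, so $B(x,y)$ is a partial isometry. By Lemma \ref{mautner} with the variables exchanged, its initial projection $B(x,y)^*B(x,y)$ depends only on $y$. Therefore
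$$K(x,y):=B(x,x+y)\,B(y,x+y)^*$$
maps $p(y)\Ec$ isometrically onto $p(x)\Ec$. It satisfies (\ref{kernel}), since $\Gamma$ acts linearly. Choosing measurable orthonormal frames, we identify the spaces $p(x)\Ec$ with $\C^d$.

By Lemma \ref{mautner} and irreducibility, $K(x,y)K(y,x)$ is a constant scalar of modulus one. Dividing $K$ by a square root of this scalar, we obtain the last assertion.
\end{proof}

\subsection{Flatness: Proof of Proposition \ref{rigidity}}

Let $u$ and $K$ be as in Lemma \ref{reduce}. Consider the holonomy
$$h(x,y,z):=K(x,y)K(y,z)K(z,x)\in\mathrm U(d).$$
For \emph{every} triple $x,y,z$ of pairwise independent vectors, coplanar or not, the function $g\mapsto h(gx,gy,gz)$ is well defined up to a null subset of $G$. By (\ref{kernel}), its trace is left $\Gamma$-invariant. With $dg$ the invariant probability measure on $\Gamma\backslash G$, we set
$$\tau(x,y,z):=\frac1d\int_{\Gamma\backslash G}\mathrm{tr}\,h(gx,gy,gz)\,dg.$$

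\emph{(I) The function $\tau$ is constant on bases of $\R^3$.} It is clearly $G$-invariant. Let $t\in\R^\times$. Applying Lemma \ref{mautner} to $K(tx,y)K(x,y)^{-1}$ and the $c$-cocycles $u(\gamma,tx)$ and $u(\gamma,x)$, we find a unitary field $D_t$ with
$$K(tx,y)=D_t(x)K(x,y),\qquad K(y,tx)=K(y,x)D_t(x)^{-1}.$$
Thus $h(tgx,gy,gz)$ is conjugate to $h(gx,gy,gz)$ for almost all $g$, and $\tau(tx,y,z)=\tau(x,y,z)$. Every basis has the form $(tge_1,ge_2,ge_3)$ with $t\in\R^\times$ and $g\in G$, which proves the claim.

\emph{(II) A coplanar triple.} By Lemma \ref{mautner} and irreducibility, the function $h(x,y,x+y)$ of two variables is a constant scalar $h_0$ with $|h_0|=1$. In particular,
$$\tau(e_1,e_2,e_1+e_2)=h_0.$$

\emph{(III) Degeneration.} Let $z_s=e_1+e_2+se_3$ for $s\in\R$. The matrix $I+sE_{31}$ sends $(e_2,z_0)$ to $(e_2,z_s)$, and $I+sE_{32}$ sends $(z_0,e_1)$ to $(z_s,e_1)$. So the functions
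$$g\mapsto K(ge_2,gz_s)\quad\text{and}\quad g\mapsto K(gz_s,ge_1)$$
are right translates of those for $s=0$, by elements which tend to the identity as $s\to0$. Translation is continuous in $L^1_{\mathrm{loc}}(G)$, all the factors of $h$ are unitary, and $\Gamma\backslash G$ has finite measure. Hence
$$\lim_{s\to0}\tau(e_1,e_2,z_s)=\tau(e_1,e_2,z_0)=h_0.$$
For $s\ne0$ the triple is a basis. By (I), we conclude that $\tau=h_0$ on all bases.

\emph{(IV) Untwisting.} For a unitary matrix $h$ of size $d$, the real part of $\overline{h_0}\,\mathrm{tr}(h)/d$ is at most $1$, with equality only for $h=h_0I$. Therefore, for each $t\in\R^\times$, we have $h(tge_1,ge_2,ge_3)=h_0I$ for almost all $g$. By Fubini's theorem, $h(x,y,z)=h_0I$ for almost all triples. Fix a generic $z$ and put $F(x)=K(x,z)$. Then
$$K(x,y)=h_0\,F(x)F(y)^{-1}.$$
Substituting this into (\ref{kernel}), we obtain
$$F(\gamma x)^{-1}u(\gamma,x)F(x)=F(\gamma y)^{-1}u(\gamma,y)F(y)$$
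for almost all $(x,y)$. Both sides are thus equal to a constant matrix $\rho(\gamma)\in\mathrm U(d)$. The identity satisfied by $u$ becomes $\rho(\gamma)\rho(\delta)=c(\gamma,\delta)\rho(\gamma\delta)$. \qed

\section{Proof of Theorem \ref{thmA}}\label{sec:final}

Suppose that the estimate fails. By Propositions \ref{limit} and \ref{rigidity}, there is a map $\rho:\Gamma\to\mathrm U(d)$ with
$$\rho(\gamma)\rho(\delta)=e(-c_\phi(\gamma,\delta))\,\rho(\gamma\delta).$$
Conjugation by $\rho$ is a unitary representation of $\Gamma$ on $M_d(\C)$. By Bass--Milnor--Serre \cite[\S16]{BMS}, every finite-dimensional complex representation of $\Gamma$ agrees with an algebraic representation of $\SL_3$ on a subgroup $\Gamma'$ of finite index. A non-trivial algebraic representation is unbounded on the unipotent elements of $\Gamma'$. So our representation is trivial on $\Gamma'$.

It follows that $\rho(\gamma)=e(-f(\gamma))I$ for $\gamma\in\Gamma'$, with a function $f:\Gamma'\to\R/\Z$. Then
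$$c_\phi(\gamma,\delta)=f(\gamma)+f(\delta)-f(\gamma\delta)\qquad(\gamma,\delta\in\Gamma'),$$
and $\phi$ is a virtual coboundary, contrary to the hypothesis. This completes the proof of Theorem \ref{thmA}. \qed

\end{document}
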